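\documentclass[11pt,reqno]{amsart}
\usepackage{bm,amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calRJ}{\mathcal{R}/\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\br}{\bm{r}}
\newcommand{\bg}{\bm{g}}
\DeclareMathOperator{\codim}{codim}
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
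\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A three-halves law for the dimension of supersmooth spline spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superspline on a simplicial complex in $\R^n$ is a piecewise polynomial of degree at most $d$ which is $C^{r_i}$ along every face of codimension $i$. The dimension of such a space is known to be combinatorial when the orders double from each codimension to the next. We prove that for generic vertex positions the first two doublings can be replaced, up to lower order terms and under one further inequality in codimension four, by the factor $3/2$. No smaller factor is possible. In the plane this determines the degree from which the homological lower bound for splines with vertex supersmoothness $s\geq\lfloor 3r/2\rfloor$ is generically exact: it is $3s/2+o(s)$, well inside the range where the smoothness disks overlap. On generic tetrahedral partitions we obtain explicit dimension formulas from degree $5r+o(r)$, and show that the dimension of the full space of $C^r$ splines is a polynomial in $d$ from that degree on. The proofs combine apolarity and vertex splitting with reduction to positive characteristic.
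\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A spline on a simplicial partition $\Delta$ of a domain in $\R^n$ is a $C^r$ function whose restriction to each $n$-simplex is a polynomial of degree at most $d$. It is a \emph{superspline} if further derivatives agree along the faces of lower dimension. Write $r=r_1\leq r_2\leq\dots\leq r_n$ for the orders of smoothness in codimensions $1,\dots,n$. We ask how large these orders and the degree must be for the dimension of the space to be given by a count of faces.

Finite elements provide one answer. If $r_{i+1}\geq 2r_i$ for all $i$ and $d>2r_n$, the degrees of freedom can be distributed among the faces of $\Delta$. This goes back to \v{Z}en\'{\i}\v{s}ek \cite{Z} for $n=3$ and was carried out in every dimension by Hu, Lin and Wu \cite{HLW}. The doubling conditions are necessary for a superspline space to come from a finite element \cite{HLWY}, although they can be relaxed after splitting the simplices \cite{LSW}. They force $d>2^nr$. The corresponding bound $d>8r$ is also the one under which Alfeld, Schumaker and Sirvent \cite{ASS} reduced the trivariate dimension problem to vertex stars.

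Bernstein--B\'ezier methods reach somewhat lower degrees. Hong \cite{Hong} found the dimension of planar spline spaces for $d\geq 3r+2$, and Wu and Deng \cite{WD1} recently included $d=3r+1$. Ibrahim and Schumaker \cite{IS} treated planar splines with supersmoothness $s$ at the vertices when $d\geq 3r+2$ and the smoothness disks are disjoint, that is, $d>2s$. Lai \cite{Lai} constructed trivariate vertex splines of degree $d\geq 6r+3$. We refer to \cite{LS} for this theory.

Homological methods were introduced by Billera \cite{B} and refined by Schenck and Stillman \cite{SS}. Using results of Whiteley, Billera obtained the dimension of planar $C^1$ splines for \emph{generic} vertex positions. Alfeld, Schumaker and Whiteley \cite{ASW} did the same for trivariate $C^1$ splines of degree $d\geq 8$. See \cite{WD2} for planar $C^2$ splines and \cite{DV1,DV2} for trivariate lower bounds. Toshniwal and Villamizar \cite{TV} extended the chain complex to supersplines. They proved that its Euler characteristic gives the dimension of planar superspline spaces in sufficiently large degree, and asked for the smallest such degree.

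We show that on generic partitions the factor governing the first two codimensions is $3/2$. Let $\chi$ be the Euler characteristic \eqref{eq:chi}, which depends only on the numbers of interior faces.
\begin{itemize}[leftmargin=0.6cm]
\item In the plane, let $s\geq\lfloor 3r/2\rfloor$. The generic dimension is $\chi$ for all $d\geq s+q$, where $q$ is the least prime power greater than $s/2$, and for all $d>3s/2$ if $s\geq 2r$. The formula fails for $s<d\leq 3s/2$. For these $s$ and generic triangulations, this answers the question of \cite{TV}, up to a gap between prime powers when $s<2r$ (Corollary~\ref{cor:plane}).
\item In $\R^n$, with $r_{n+1}=d-1$, the generic dimension is $\chi$ when, up to lower order terms,
\[
r_2\geq\tfrac32r_1,\qquad r_3\geq\tfrac32r_2,\qquad r_{i+1}\geq 2r_i\quad(3\leq i\leq n),\qquad r_4\geq\tfrac{10}3r_2 .
\]
If $r_2\geq 2r_1$, the last inequality can be replaced by $r_4>3r_2$ and there are no error terms (Theorem~\ref{thm:main}). The two factors $3/2$ and the bound $d>2r_n$ are optimal (Section~\ref{sec:examples}).
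\item On a generic tetrahedral partition, the dimension of the full space of $C^r$ splines is a polynomial in $d$ for $d\geq 10q-2$, where $q$ is any odd prime power with $2q>r$. The polynomial is explicit apart from a constant for each vertex star (Theorem~\ref{thm:classical}). The bound is $5r+o(r)$. It equals $5r+3$ when $r=2q-1$, and the case $q=1$ is the theorem of \cite{ASW}.
\end{itemize}
We do not know whether $10/3$ can be replaced by $3$ in general. That would lower $5r$ to $9r/2$.

Several of our tools are known. The dual description of smoothness conditions is the apolarity used in \cite{GS,DV1,WD1}. The first step of Proposition~\ref{prop:reduction} follows \cite{ASS,HLW}, Proposition~\ref{prop:hong} is a dual form of Hong's argument, and induction by vertex splitting is due to Whiteley \cite{W}. The difficulty with vertex splitting for large $r$ is that the supersmoothness conditions at two colliding vertices degenerate badly. We avoid this by passing to characteristic $p$, where $(v+\varepsilon\xi)^q=v^q+\varepsilon^q\xi^q$. Frobenius powers are a standard device in commutative algebra, but we know of no published application to the dimension of spline spaces.

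The paper is organized as follows. Section~\ref{sec:splines} fixes the notation. In Section~\ref{sec:complex} we reduce the problem to certain complexes on triangulated spheres and disks, which are studied in Section~\ref{sec:planar}. The dimension formulas are proved in Section~\ref{sec:dimension}. Section~\ref{sec:examples} contains the examples showing optimality, and Section~\ref{sec:conclusion} lists what remains open.

\section{Splines with supersmoothness in every codimension}\label{sec:splines}
Let $n\geq 2$ and let $\Delta\subseteq\R^n$ be a finite simplicial complex which is a combinatorial $n$-manifold with boundary. The link of a face is then a sphere if the face is interior, and a ball otherwise. If $n=2$ we assume that $\Delta$ is a disk. Faces are nonempty and are identified with their vertex sets. We write $\Delta^\circ$ for the set of interior faces, which includes all $n$-faces, and $f_i^\circ$ for the number of interior $i$-faces.

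We call $\Delta$ \emph{generic} if the coordinates of its vertices are algebraically independent over $\mathbb Q$. Our statements concern ranks of matrices, so for fixed parameters they also hold for all vertex positions outside a proper algebraic subset.

Fix integers $1\leq r_1\leq\dots\leq r_n<d$, and put $\br=(r_1,\dots,r_n)$ and
\[
r_0=d,\qquad r_{n+1}=d-1,\qquad r_\beta=r_{\codim\beta}\quad\text{for a face }\beta .
\]

\begin{definition}
The \emph{superspline space} $\calS^{\br}_d(\Delta)$ consists of the piecewise polynomials of degree at most $d$ on $\Delta$ such that, for every face $\beta$, the pieces on the $n$-faces containing $\beta$ have the same derivatives up to order $r_\beta$ along $\beta$. For $\br=(r,\dots,r)$ this is the space $\calS^r_d(\Delta)$ of $C^r$ splines.
\end{definition}

We homogenize and work in $\tS=\R[x_0,\dots,x_n]$. Let $\fm_\gamma\subseteq\tS$ be the ideal of the linear span of the cone over $\gamma$, and set
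\begin{equation}\label{eq:chi}
\tJ(\beta)=\bigcap_{\gamma\subseteq\beta}\fm_\gamma^{\,r_\gamma+1},\qquad
\chi^{\br}_d(\Delta)=\sum_{\beta\in\Delta^\circ}(-1)^{\codim\beta}\dim\bigl(\tS/\tJ(\beta)\bigr)_d .
\end{equation}
Note that $\tJ(\sigma)=0$ for an $n$-face $\sigma$. In the barycentric coordinates of any $n$-face containing $\beta$, the ideal $\tJ(\beta)$ is monomial. Hence $\dim(\tS/\tJ(\beta))_d$ is a count of lattice points depending only on $\br$, $d$ and $\dim\beta$. We use the conventions $x_+=\max\{x,0\}$ and $\binom ab=0$ for $a<b$. The number $1$ counts as a power of every prime.

\section{Supersplines as the cohomology of a cochain complex}\label{sec:complex}

\subsection{The dual complex}
As in \cite{SS,TV}, let $\calRJ$ be the chain complex with terms $\bigoplus\tS/\tJ(\beta)$, the sums running over interior faces, and with the boundary maps of $\Delta$ relative to $\partial\Delta$. Two $n$-faces containing $\beta$ are joined by a chain of $n$-faces containing $\beta$ in which consecutive members share a facet. Therefore $H_n(\calRJ)_d\cong\calS^{\br}_d(\Delta)$.

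Let $\tS$ act on $R=\R[X_0,\dots,X_n]$ by differentiation. We identify a vertex $v=(v_1,\dots,v_n)$ with the linear form $X_0+\sum v_iX_i$, and write $\langle\gamma\rangle\subseteq R$ for the ideal generated by the vertices of $\gamma$. The vertices of an $n$-face $\sigma$ form a basis of $R_1$, dual to the barycentric coordinates. For a multi-index $\alpha\in\N^\sigma$ put
\[
\sigma^\alpha=\prod_{v\in\sigma}v^{\alpha_v},\qquad |\alpha|_\gamma=\sum_{v\in\gamma}\alpha_v .
\]
The annihilator of $(\fm_\gamma^{r_\gamma+1})_d$ in $R_d$ is $U(\gamma)=(\langle\gamma\rangle^{d-r_\gamma})_d$. For $\sigma\supseteq\gamma$ it is spanned by the monomials $\sigma^\alpha$ with $|\alpha|_\gamma\geq d-r_\gamma$. The annihilator of $\tJ(\beta)_d$ is
\[
W(\beta)=\sum_{\gamma\subseteq\beta}U(\gamma).
\]
So the dual of $(\calRJ)_d$ is the complex $\calW$ of relative cochains whose value on each interior face $\beta$ lies in $W(\beta)$.

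We call a cochain complex on $\Delta$, or on a link, \emph{acyclic} if its cohomology vanishes below the top degree. A complex having a filtration with acyclic quotients is acyclic. By the discussion above,
\begin{equation}\label{eq:euler}
\text{if $\calW$ is acyclic, then }\dim\calS^{\br}_d(\Delta)=\chi^{\br}_d(\Delta).
\end{equation}
The basic example is the \emph{star complex} $\calC_\gamma$ of scalar cochains supported on the interior faces containing $\gamma$. The link of $\gamma$ is a sphere or a ball, so $\calC_\gamma$ is acyclic, with one-dimensional top cohomology.

\subsection{Reduction to two-dimensional links}
The following complexes will be needed over fields of every characteristic.

\begin{definition}\label{def:K}
Let $\Sigma$ be a triangulated $2$-sphere or disk and let $P=\Bbbk[X,Y,Z]$. Identify the vertices of $\Sigma$ with linear forms in $P$ whose coefficients are algebraically independent over the prime field of $\Bbbk$. Given integers $1\leq r\leq s<k$, put
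\[
m=k-r,\qquad c=k-s,
\]
and for a vertex $v$, an edge $vw$ and a triangle $\sigma$ define
\[
W(v)=(v^c)_k,\qquad W(vw)=\bigl(\langle v,w\rangle^m+(v^c,w^c)\bigr)_k,\qquad W(\sigma)=P_k .
\]
Let $g\geq 0$ be an integer and let $\bg=(g_v)$ be a family with $g_v\in\{g,g+1\}$. Put $G(\beta)=\sum_{v\in\beta}(v^{g_v})_k$. We denote by $\calK(k,r,s;\bg)$ the cochain complex on the interior faces of $\Sigma$ with terms $W(\beta)/(W(\beta)\cap G(\beta))$. We write $\calK(k,r,s;g)$ if all $g_v=g$, and $\calK(k,r,s)$ if $g>k$.
\end{definition}

For a generic $\Delta\subseteq\R^2$ we have $\calW=\calK(d,r_1,r_2)$, since rescaling the vertices changes nothing. Dividing by $G$ corresponds to prescribing derivatives at the vertices. In higher dimension we have the following reduction.

\begin{proposition}\label{prop:reduction}
Let $\Delta\subseteq\R^n$ be generic, $n\geq 3$, and suppose $r_{i+1}\geq 2r_i$ for $3\leq i\leq n$. Then $\calW$ has a filtration in which each quotient is either a direct sum of star complexes, or a shift of a complex $\calK(k,r_1,r_2;\bg)$ on the link of a face of codimension three, with
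\[
k>r_3\qquad\text{and}\qquad k+g>r_4 .
\]
\end{proposition}

\begin{proof}
For a face $\gamma$ and $a\in\N^\gamma$ with $|a|\leq d$, let $M(\gamma,a)=\gamma^aR_{d-|a|}$. Choose numbers $\eta_v\in(0,1/n)$, linearly independent over $\mathbb Q$, and put $\eta_\gamma=\sum_{v\in\gamma}\eta_v$. We list pairs $(\gamma,a)$ in two groups.
\begin{enumerate}
\item First come the pairs with $\codim\gamma\geq 3$ and $|a|\geq d-r_\gamma$. The faces are taken one at a time, by increasing dimension, and for each face $|a|$ decreases.
\item Then come the pairs with $\codim\gamma=3$ and $|a|<d-r_3$, by decreasing $|a|+\eta_\gamma$.
\end{enumerate}
Remaining ties are broken arbitrarily. An initial segment of the list defines a subcomplex of $\calW$, whose term at $\beta$ is the intersection of $W(\beta)$ with the sum of the listed $M(\gamma,a)$ having $\gamma\subseteq\beta$. The whole list gives $\calW$.

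All these spaces are monomial in the vertices of any $n$-face containing $\beta$. So the quotient produced by adding $(\gamma,a)$ is supported on the faces $\beta\supseteq\gamma$. Its term at $\beta$ has as a basis the monomials of $W(\beta)$ with $\alpha|_\gamma=a$ that lie in no earlier $M(\gamma',a')$ with $\gamma'\subseteq\beta$. Dividing by $\gamma^a$ and reducing modulo $\langle\gamma\rangle$ identifies this term with a subquotient of $(R/\langle\gamma\rangle)_{d-|a|}$, compatibly with the coboundary maps. The quotient is zero if $|a|_{\gamma'}\geq d-r_{\gamma'}$ for a proper face $\gamma'$ of $\gamma$. From now on assume that this is not the case.

\emph{Step 1.} Let $(\gamma,a)$ be in the first group. Suppose that a monomial with $\alpha|_\gamma=a$ lies in $U(\gamma')$, where $\gamma'\not\subseteq\gamma$ and $j=\codim\gamma'\geq\codim\gamma$. The entries of $\alpha$ outside $\gamma\cap\gamma'$ sum to at most $r_\gamma+r_{\gamma'}\leq 2r_j\leq r_{j+1}<d$. So $\gamma\cap\gamma'$ is a face, of codimension greater than $j$, and the monomial lies in $U(\gamma\cap\gamma')$. This has been excluded. Hence no monomial is lost, and the quotient is $\calC_\gamma\otimes(R/\langle\gamma\rangle)_{d-|a|}$.

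\emph{Step 2.} Let $(\gamma,a)$ be in the second group. Put $k=d-|a|>r_3$ and $g=\min_va_v$. If $n=3$, then $k+g=d>r_4$. If $n\geq 4$, our assumption applied to $\gamma$ with a vertex of smallest exponent removed gives $k+g>r_4$. Let $t=\min_{v\in\gamma}(a_v+\eta_v)$, and for a vertex $w$ of the link let $g_w$ be the least integer with $g_w+\eta_w>t$. Then $g_w\in\{g,g+1\}$.

Consider $\beta\supseteq\gamma$ and a monomial with $\alpha|_\gamma=a$. It lies in an earlier $M(\gamma',a')$ with $\gamma'\subseteq\beta$ of codimension three if and only if $\alpha_w\geq g_w$ for some $w\in\beta\setminus\gamma$. Suppose it does not. Then $\alpha_w\leq a_v$ for all $w\in\beta\setminus\gamma$ and $v\in\gamma$. So among the faces $\gamma'\subseteq\beta$ of a given dimension, $|\alpha|_{\gamma'}$ is largest on one that contains $\gamma$ or is contained in $\gamma$. It follows that the monomial lies in no space of the first group. It also follows that it lies in $W(\beta)$ exactly when it lies in $U(\gamma')$ for some $\gamma\subsetneq\gamma'\subseteq\beta$. These are the conditions of Definition~\ref{def:K} in the ring $P=R/\langle\gamma\rangle$. The images of the vertices of the link in $P$ are generic, so the quotient is $\calK(k,r_1,r_2;\bg)$.
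\end{proof}

\section{Supersmooth complexes on spheres and disks}\label{sec:planar}
In this section we use the notation of Definition~\ref{def:K}, and ``acyclic'' means $H^0=H^1=0$ for every triangulated sphere and disk $\Sigma$. We assume throughout that $s\geq\lfloor 3r/2\rfloor$. This gives
\begin{equation}\label{eq:three}
3(m-i)>k-i\qquad\text{for }0\leq i<c,
\end{equation}
because $2(k-i)\geq 2(s+1)>3r$.

\begin{remark}\label{rem:modp}
Each term of $\calK$ has a basis of monomials in the vertices of a triangle. In these bases the differentials have entries in the ring of integer polynomials in the coefficients of the vertices, with the determinants of the triangles inverted. Ranks cannot increase on reduction modulo $p$. Thus if $\calK(k,r,s;\bg)$ is acyclic in some characteristic $p>0$, it is acyclic in characteristic zero.
\end{remark}

We need one standard fact about a triangulated sphere with at least five vertices. Every vertex $v'$ has a neighbor $v$ such that $v$ and $v'$ have exactly two common neighbors, and contracting $vv'$ gives a triangulated sphere. Indeed, the graph induced on the link of $v'$ is a cycle with noncrossing chords, so it has a vertex of degree two. We call such an edge \emph{contractible}.

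\subsection{Large degree}
We recall from \cite[Section~2]{GS} that for pairwise independent linear forms in two variables, in characteristic zero,
\begin{equation}\label{eq:GS}
\dim(\ell_1^{e_1},\dots,\ell_t^{e_t})_j=\min\Bigl\{j+1,\ \sum_i(j-e_i+1)_+\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:hong}
In characteristic zero, $\calK(k,r,s;\bg)$ is acyclic for all $\bg$ if $k\geq\max\{2s+1,\,3r+2\}$.
\end{proposition}

\begin{proof}
We filter as in Proposition~\ref{prop:reduction}. Starting from $G$, add the spaces $(v^i)_k$ with $i<g_v$ one at a time, by decreasing $i$. When $(v^i)_k$ is added, each neighbor $w$ has already contributed $(w^{b_w})_k$, with $b_w\in\{i,i+1\}$. Put $\kappa=k-i$ and work in $(P/v)_\kappa$.

If $\kappa\leq s$, then $i>s\geq\kappa$, and the quotient is $\calC_v\otimes(P/v)_\kappa$. Let $\kappa>s$. Then $i<c$, so the term at $v$ vanishes, and $b_w\leq c$. A $1$-cochain assigns to each interior edge $vw$ a form $f_w\in(w^{\kappa-r})$, taken modulo $w^{b_w}$. It is a cocycle if $f_w\equiv f_u$ modulo $(w^{b_w},u^{b_u})$ for each triangle $vwu$, where $f_u=0$ if $vu$ is a boundary edge. We must show that $w^{b_w}$ divides $f_w$.

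This is clear if $\kappa-r\geq b_w$, which holds when $i\leq r$. So let $i>r$ and $\kappa-r<b_w$. Let $vwu$ and $vwu'$ be the two triangles on $vw$. In the basis $w,u$, every monomial of $f_w$ has $u$-exponent at most $r<b_u$. Those not divisible by $w^{b_w}$ therefore occur in $f_u$, and so are divisible by $u^{\kappa-r}$. The same holds for $u'$. Hence
\[
f_w\equiv(wu)^{\kappa-r}A\equiv(wu')^{\kappa-r}A'\pmod{w^{b_w}},
\]
where $A=0$ if $\kappa>2r$. If $\kappa\leq 2r$, we obtain a relation $u^{\kappa-r}A-u'^{\,\kappa-r}A'=w^{b_w-\kappa+r}B$ in degree $r$. We have
\[
2(2r-\kappa+1)+(\kappa-b_w+1)_+\leq r+1 .
\]
This follows from $\kappa+b_w\geq k\geq 3r+2$ if the last term is positive, and from $2\kappa>3r$ otherwise. By \eqref{eq:GS} the relation is trivial, so $A=0$.
\end{proof}

\subsection{Vertex splitting in positive characteristic}
A \emph{system} on $\Sigma$ is a family of forms $F_v\in P_k$, one for each vertex, with $F_v-F_w\in W(vw)$ for every edge. On a disk we also require $F_v=0$ at the boundary vertices. A system on a sphere is \emph{trivial} if there is $F\in P_k$ such that $v^c$ divides $F_v-F$ for all $v$.

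\begin{lemma}\label{lem:bezout}
Let $\Bbbk$ be any field.
\begin{enumerate}
\item Let $v,w_1,w_2,w_3$ be linear forms, with the $w_j$ pairwise independent modulo $v$. Let $i<c$ and $3h+i>k$. If $F\in(v^i)_k$ lies in $\langle v,w_j\rangle^m+(v^c,w_j^h)$ for $j=1,2,3$, then $F\in(v^{i+1})$.
\item If a system has $F_v\in(v^i)$ for all $v$, and $4i>k$, then $F_v\in(v^c)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The binary form $F/v^i\bmod v$ has degree $k-i$ and is divisible by $w_j^{\min\{h,m-i\}}$ for each $j$. By \eqref{eq:three} and the hypothesis on $h$, it is zero.

(2) Every interior vertex has at least three neighbors. Apply (1) with $h=i$ at all of them, and repeat.
\end{proof}

\begin{lemma}\label{lem:systems}
Let $3c>k$. Then $\calK(k,r,s)$ is acyclic if and only if every system on every sphere is trivial.
\end{lemma}

\begin{proof}
A form of degree $k$ divisible by the $c$-th powers of three vertices is zero. This gives $H^0=0$. The $1$-cocycles of $\calK(k,r,s)$ are the coboundaries of systems, since $H^1(\Sigma,\partial\Sigma;\Bbbk)=0$. On a sphere, the coboundary of a system is a coboundary in $\calK(k,r,s)$ exactly when the system is trivial.

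A system on a disk extends to the sphere obtained by coning off the boundary, with the form $0$ at the new vertex. If this extension is trivial, then $F$ is divisible by $v^c$ for all boundary vertices $v$. So $F=0$ and $F_v\in W(v)$ for all $v$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $3c>k$. Suppose that $\Bbbk$ has characteristic $p>0$ and $c$ is a power of $p$, or that $r=s$. Then $\calK(k,r,s)$ is acyclic.
\end{proposition}

\begin{proof}
We show by induction on the number $N$ of vertices that every system on a sphere is trivial.

Let $N=4$, and let $\Pi$ be the product of the four vertices. Suppose that $F_v\in(v^i)$ for all $v$, where $4i\leq k$. Then $i<c$, and \eqref{eq:three} gives $m>2i$. As in Lemma~\ref{lem:bezout}, $F_v/v^i\bmod v$ is divisible by $w^i$ for each $w\neq v$. So $F_v\equiv\Pi^ih_v\pmod{v^{i+1}}$ with $h_v\in(P/v)_{k-4i}$. For a triangle $vwu$, the monomial $v^iw^iu^{k-2i}$ is not in $W(vw)$. Comparing its coefficients in $F_v$ and $F_w$ shows that $h_v$ and $h_w$ agree at the point $v=w=0$. Thus the $h_v$ define a section of $\mathcal O(k-4i)$ on the plane curve $\Pi=0$, which is the restriction of a form $H$. Subtracting $\Pi^iH$ from every $F_v$ increases $i$. Starting from $i=0$ we reach $4i>k$, and Lemma~\ref{lem:bezout}(2) completes this case.

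Let $N\geq 5$, and let $vv'$ be a contractible edge with common neighbors $u_1,u_2$. Write $v'=v+\varepsilon\xi$ with $\xi$ and $\varepsilon$ generic. For $\varepsilon\neq 0$ we have
\begin{equation}\label{eq:frob}
W(vv')=\bigl(\langle v,\xi\rangle^m+(v^c,\xi^c)\bigr)_k .
\end{equation}
Indeed $v'^{\,c}=v^c+\varepsilon^c\xi^c$ in the first case, and $c=m$ in the second. So the linear equations defining a system specialize to $\varepsilon=0$, with \eqref{eq:frob} as the condition on the edge $vv'$.

Consider a solution at $\varepsilon=0$. The form $D=F_v-F_{v'}$ lies in $\langle v,w\rangle^m+(v^c,w^c)$ for $w=u_1,u_2,\xi$. Lemma~\ref{lem:bezout}(1) with $h=c$ shows that $v^c$ divides $D$. Hence the forms other than $F_{v'}$ are a system on the contracted sphere, which is trivial by induction. So the solutions at $\varepsilon=0$ form a space of dimension at most $\dim P_k+N\dim P_s$. By semicontinuity the same bound holds for generic $\varepsilon$, where it is the dimension of the space of trivial systems.
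\end{proof}

\begin{theorem}\label{thm:free}
Let $q>s/2$ be a prime power. In characteristic zero, $\calK(k,r,s)$ is acyclic for all $k\geq s+q$.
\end{theorem}

\begin{proof}
For $k=s+q$ we have $c=q$ and $3c>k$, so Proposition~\ref{prop:split} and Remark~\ref{rem:modp} apply. Let $k>s+q$, and let $(F_v)$ be a system of degree $k$ on a sphere. Each partial derivative of $(F_v)$ is a system of degree $k-1$, with $m$ and $c$ lowered by one. It is trivial by induction and Lemma~\ref{lem:systems}. Euler's formula then gives a form $F$ with $F_v-F\in(v^{c-1})$ for all $v$. Since $3(c-1)\geq k$, Lemma~\ref{lem:bezout}(2) shows that $(F_v)$ is trivial.
\end{proof}

\subsection{Overlapping disks}
When $s\geq 2r$, the only obstructions come from the overlap of the smoothness disks at the two ends of an edge. A \emph{flow} is a family of forms $H_{vw}=-H_{wv}\in P_{k-2c}$, indexed by all edges of $\Sigma$, such that
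\begin{equation}\label{eq:flow}
\sum_ww^cH_{vw}\in(v^{g_v-c})\qquad\text{for every vertex }v .
\end{equation}

\begin{lemma}\label{lem:flows}
Let $\Bbbk$ be any field, $s\geq 2r$, $3c>k$ and $g\geq\max\{c,s+1\}$. Then $H^0(\calK(k,r,s;\bg))=0$, and $H^1(\calK(k,r,s;\bg))$ is isomorphic to the space of flows.
\end{lemma}

\begin{proof}
Let $\calU(\beta)=\sum_{v\in\beta}W(v)$, which contains $G(\beta)$. The complex with terms $W(\beta)/\calU(\beta)$ vanishes on vertices. On a triangle $vwu$, a monomial of $W(vw)$ outside $\calU(vw)$ has $u$-exponent at most $r$. As $c>s/2\geq r$, it stays outside $\calU(vwu)$. It cannot also come from $W(vu)$, for then its $v$-exponent would be at least $k-2r\geq c$. So the differential of this complex is injective on edges, and the complex is acyclic. It remains to compute $H^0$ and $H^1$ of $\calU/G$.

A monomial is divisible by at most two of $v^c,w^c,u^c$. If it is divisible by two, it lies outside $G(vwu)$, because $g+c>k$. Hence we have an exact sequence
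\[
0\to\bigoplus_{vw}\calC_{vw}\otimes(v^cw^c)_k\to\bigoplus_v\calC_v\otimes(v^c)_k/(v^{g_v})_k\to\calU/G\to 0 .
\]
So $H^0(\calU/G)=0$, and $H^1(\calU/G)$ is the kernel of the induced map on the top cohomology of the star complexes. This kernel is the space of flows.
\end{proof}

\begin{theorem}\label{thm:overlap}
Let $s\geq 2r$, $3s/2<k\leq 2s$ and $k+g\geq 3s+2$. In characteristic zero, $\calK(k,r,s;\bg)$ is acyclic.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:flows} applies, so we show that every flow is zero. We may assume that all $g_v=g$ and, after coning off the boundary, that $\Sigma$ is a sphere. Put $j=k-2c=2s-k$, so that $j<c$.

We claim that \emph{the sum in \eqref{eq:flow} is zero at any vertex $v$ with at most five neighbors}. This is clear if $g>k$. Otherwise, regard forms in $P_s$ as functionals on the polynomials of degree $s$ in the dual variables. Let $Q$ be a quadratic polynomial vanishing at the neighbors of $v$ but not at $v$. The functional $w^cH_{vw}$ involves only derivatives of order at most $j$ at $w$. So the sum annihilates all multiples of $Q^{j+1}$. On the other hand, by \eqref{eq:flow} the sum involves only derivatives of order at most $k-g$ at $v$. Since $k-g\leq 2k-3s-2=s-2(j+1)$, these derivatives take arbitrary values on the multiples of $Q^{j+1}$ of degree $s$. This proves the claim.

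The $c$-th powers of three independent linear forms have no relation with coefficients of degree $j<c$. Together with the claim, this settles the tetrahedron.

If $\Sigma$ has more vertices, choose $v'$ with at most five neighbors, and a contractible edge $vv'$ with common neighbors $u_1,u_2$. By the claim, we may replace \eqref{eq:flow} at $v'$ by the equation $\sum_ww^cH_{v'w}=0$. It suffices to show that the resulting linear system has no nonzero solution after specializing $v'=v$. Adding the equations at $v$ and $v'$ cancels the terms of the edge $vv'$. So a solution induces a flow on the contracted sphere, with $H_{vw}+H_{v'w}$ on the edge $vw$. That flow is zero by induction. The equation at $v'$ now reads
\[
u_1^cH_{v'u_1}+u_2^cH_{v'u_2}+v^cH_{v'v}=0 .
\]
Thus these three forms vanish, and so does the solution.
\end{proof}

\subsection{The Frobenius filtration}
It remains to allow prescribed derivatives when $s<2r$ and $k$ is below the range of Proposition~\ref{prop:hong}.

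\begin{theorem}\label{thm:frobenius}
Let $q$ be an odd prime power with $s\leq 3q-2$. Suppose that $5q-2\leq k\leq\max\{2s,3r+1\}$ and $g\geq 4q$. In characteristic zero, $\calK(k,r,s;\bg)$ is acyclic.
\end{theorem}

\begin{proof}
The hypotheses give $r\leq 2q-1$, $k\leq 6q-2$ and $c\leq 3q$. In particular $(v^{4q})_k\subseteq W(v)$, and no monomial of degree $k$ is divisible by the $4q$-th powers of two vertices.

The kernel of the surjection $\calK(k,r,s;\bg)\to\calK(k,r,s;4q)$ is therefore a direct sum of star complexes. Next, $\calK(k,r,s;4q)$ is a subcomplex of
\[
\calK=\calK(k,2q-1,3q-2;4q).
\]
The quotient has $H^0=0$, by Lemma~\ref{lem:bezout}(2) with $i=k-3q+2\geq 2q$. So it suffices to prove that $\calK$ is acyclic. By Remark~\ref{rem:modp}, we may do this in an odd characteristic $p$ such that $q$ is a power of $p$. From now on $r=2q-1$ and $s=3q-2$.

Let $\fn=(X^q,Y^q,Z^q)$ and $\Phi=P/\fn$. Let $P'=\Bbbk[X^q,Y^q,Z^q]$, graded so that $X^q,Y^q,Z^q$ have degree one. For a vertex $v$, the power $\bar v=v^q$ is a linear form in $P'$, and these forms are again generic. We filter $\calK$ by the powers of $\fn$. We have
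\[
(\fn^a/\fn^{a+1})_k=P'_a\otimes\Phi_{k-aq},
\]
which is zero unless $a\in\{3,4,5\}$, because $\Phi$ vanishes above degree $3q-3$. Let $\calK_a$ be the corresponding graded piece of $\calK$, and put $b=k-aq$.

For any triangle $vwu$ we have $\fn=(\bar v,\bar w,\bar u)$, so the filtration is compatible with our monomial bases. Write a monomial as
\[
\bar v^A\bar w^B\bar u^C\cdot v^iw^ju^h,\qquad 0\leq i,j,h<q .
\]
It lies in $\langle v,w\rangle^m$ if and only if $C\leq 1$, and in $(v^{4q})$ if and only if $A\geq 4$. It lies in $W(v)$ if and only if either $B+C\leq 1$, or $B+C=2$ and $j+h\leq q-2$. Let $\Phi_v\subseteq\Phi_b$ be the span of the monomials with $j+h\leq q-2$. This subspace is defined by divisibility by a power of $v$, so it depends only on $v$.

If $a=3$, then $b\geq 2q-2$ and $\Phi_v=0$. Thus $\calK_3=\calK(3,1,1)\otimes\Phi_b$, formed with the vertices $\bar v$. It is acyclic by Proposition~\ref{prop:split}.

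Let $a\in\{4,5\}$. Then $\calK_a$ is a subcomplex of $\calK'_a=\calK(a,1,2;4)\otimes\Phi_b$. We apply Lemma~\ref{lem:flows} to $\calK(a,1,2;4)$. For $a=5$ there are no nonzero flows, as the $H_{vw}$ would have negative degree. For $a=4$ a flow consists of scalars with $\sum_wH_{vw}\bar w^2\in\Bbbk\,\bar v^2$ at each vertex. If it were nonzero, its support would be a planar graph and would have a vertex with between one and five edges. This is impossible, because the squares of six generic linear forms in three variables are independent when $p\neq 2$. So $\calK'_a$ is acyclic.

Finally we check that $H^0(\calK'_a/\calK_a)=0$. A class is represented by forms $F_v=\bar v^{a-2}f_v$ with $f_v\in P'_2\otimes\Phi_b$, zero at the boundary vertices, such that $F_v-F_w$ lies in the graded piece of $W(vw)$ on each edge. The coefficient of $\bar v^{a-2}\bar u^2$ in $F_v-F_w$ then lies in $\Phi_v$. Since $\bar w$ divides $F_w$, this coefficient is the value of $f_v$ at the point $\bar v=\bar w=0$. So $f_v\bmod\bar v$, viewed as a binary quadratic form with values in $\Phi_b/\Phi_v$, vanishes at three points. It is therefore zero, which says that $F_v$ lies in the graded piece of $W(v)$. Hence $\calK_a$ is acyclic, and so is $\calK$.
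\end{proof}

\section{The dimension of generic superspline spaces}\label{sec:dimension}
We can now prove the main result. Recall that $r_{n+1}=d-1$.

\begin{theorem}\label{thm:main}
Let $\Delta\subseteq\R^n$ be generic. Suppose that
\[
r_2\geq\lfloor 3r_1/2\rfloor,\qquad r_{i+1}\geq 2r_i\quad(3\leq i\leq n),
\]
and that one of the following holds, where the conditions on $r_4$ are omitted if $n=2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r_2\geq 2r_1$, $r_3\geq\lfloor 3r_2/2\rfloor$ and $r_4>3r_2$.
\item There are a prime power $q'>r_2/2$ and an odd prime power $q\geq(r_2+2)/3$ such that $r_3\geq\min\{r_2+q'-1,\,5q-3\}$ and $r_4\geq 10q-3$.
\item $r_3\geq\max\{2r_2,\,3r_1+1\}$.
\end{enumerate}
Then $H_i(\calRJ)_d=0$ for all $i<n$, and
\[
\dim\calS^{\br}_d(\Delta)=\chi^{\br}_d(\Delta).
\]
If $n\geq 3$, the derivatives up to order $r_n$ at all vertices can be interpolated by an element of $\calS^{\br}_d(\Delta)$.
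\end{theorem}

\begin{proof}
Put $r=r_1$ and $s=r_2$. By \eqref{eq:euler} and Proposition~\ref{prop:reduction}, it suffices to show that $\calK(k,r,s;\bg)$ is acyclic whenever $k>r_3$ and $k+g>r_4$. For $n=2$ we only need $k=d$, with $g$ as large as we wish.

By Proposition~\ref{prop:hong} we may assume $k\leq\max\{2s,3r+1\}$. In case (c) nothing is left. In case (a) we have $3s/2<k\leq 2s$ and $k+g\geq 3s+2$, and Theorem~\ref{thm:overlap} applies.

In case (b) we have $k\leq 6q-2$ and $k+g\geq 10q-2$, so $g\geq 4q$. If $k\geq 5q-2$, Theorem~\ref{thm:frobenius} applies. If $k\leq 5q-3$, then $g>k$, and $k>r_3$ forces $k\geq s+q'$. So Theorem~\ref{thm:free} applies.

For $n\geq 3$, the filtration begins with the subcomplex $\bigoplus_v\calC_v\otimes U(v)$, and the quotient by this subcomplex is acyclic. Hence $\bigoplus_vU(v)$ injects into $H^n(\calW)=\calS^{\br}_d(\Delta)^*$. This is the interpolation statement.
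\end{proof}

By the prime number theorem we can take $q'=r_2/2+o(r_2)$ and $q=r_2/3+o(r_2)$ in (b). This gives the inequalities stated in the introduction.

In the plane, $\chi$ is the explicit lower bound of \cite[Section~5]{TV}. Indeed, at a generic interior vertex the simplified vertex ideal used there is $\fm_v^{s+1}$ once $s\geq\lfloor 3r/2\rfloor$.

\begin{corollary}\label{cor:plane}
Let $\Delta$ be a generic triangulation of a disk, $s\geq\lfloor 3r/2\rfloor$, and let $q$ be the least prime power greater than $s/2$. If $d\geq s+q$, or if $s\geq 2r$ and $d>3s/2$, then
\[
\dim\calS^{(r,s)}_d(\Delta)=\binom{d+2}{2}+f_1^\circ\left[(d-s)^2-\binom{d-2s+r}{2}\right]-f_0^\circ\left[\binom{d+2}{2}-\binom{s+2}{2}\right].
\]
For $s<d\leq 3s/2$ the formula fails on the Clough--Tocher split.
\end{corollary}

\begin{proof}
The two brackets count the monomials of degree $d$ in the ideals of an edge and of a vertex, and $f_2^\circ-f_1^\circ+f_0^\circ=1$. So the right-hand side is $\chi^{(r,s)}_d(\Delta)$. Apply Theorem~\ref{thm:main}, and Proposition~\ref{prop:CT} below for the last claim.
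\end{proof}

\begin{corollary}\label{cor:degree}
Let $\Delta\subseteq\R^n$ be generic, $n\geq 3$, and let $q$ be an odd prime power with $2q>r$. If $d>2^{n-3}(10q-3)$, the conclusions of Theorem~\ref{thm:main} hold for
\[
r_1=r,\qquad r_2=\lfloor 3r/2\rfloor,\qquad r_3=5q-3,\qquad r_i=2^{i-4}(10q-3)\quad(4\leq i\leq n).
\]
\end{corollary}

\begin{proof}
We have $r_2\leq 3q-2$, so condition (b) holds.
\end{proof}

For the least such $q$ the bound on the degree is $(5/8+o(1))2^nr$.

We now specialize to $n=3$ and write $\br=(r,s,\rho)$. For $d>2\rho$ and $d\geq 3s$, counting monomials gives
\begin{equation}\label{eq:chi3}
\chi^{\br}_d(\Delta)=(f_3^\circ-f_2^\circ)\binom{d+3}{3}+f_2^\circ A+f_1^\circ B-f_0^\circ\binom{\rho+3}{3},
\end{equation}
where $A=\dim\tJ(\phi)_d$ for a triangle $\phi$ and $B=\dim(\tS/\tJ(e))_d$ for an edge $e$ are
\begin{align*}
A&=\binom{d-s+2}{3}-3\binom{\rho-s+2}{3}+\sum_{a=r+1}^{s}\left[\binom{d+2a-3s-1}{2}-3\binom{\rho+a-2s}{2}\right],\\
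B&=2\binom{\rho+3}{3}+\sum_{\kappa=0}^{s}(\kappa+1)(d-2\rho-1+\kappa).
\end{align*}
In $A$ the monomials are grouped by the exponent $a$ of the linear form vanishing on $\phi$. In $B$ they are grouped by their order $\kappa$ along $e$. Both expressions are polynomials in $d$ in this range.

The vanishing of homology also lets us remove the supersmoothness. For any edge $e$, let $t_e$ be the number of interior triangles containing it, and put
\[
\nu_e(\kappa)=\begin{cases}\bigl(t_e(\kappa-r)-\kappa-1\bigr)_+&\text{if $e$ is interior},\\ t_e(\kappa-r)&\text{otherwise}.\end{cases}
\]
For any vertex $v$, let $h_v(k)$ be the dimension of the space of homogeneous $C^r$ splines of degree $k$ on the star of $v$.

\begin{theorem}\label{thm:classical}
Let $\Delta\subseteq\R^3$ be generic and $s=\lfloor 3r/2\rfloor$. Suppose that $\br=(r,s,\rho)$ and $d$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then
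\[
\dim\calS^r_d(\Delta)=\chi^{\br}_d(\Delta)+\sum_e\sum_{\kappa=r+1}^{s}\nu_e(\kappa)(d-2\rho-1+\kappa)+\sum_v\sum_{k=0}^{\rho}\left[h_v(k)-\binom{k+2}{2}\right],
\]
where $e$ and $v$ run over all edges and vertices. In particular, $\dim\calS^r_d(\Delta)$ is a polynomial in $d$ for $d\geq 10q-2$, where $q$ is any odd prime power with $2q>r$.
\end{theorem}

\begin{proof}
The hypotheses imply $d>2\rho$ and $\rho\geq\lfloor 3s/2\rfloor\geq 2s-r-1$. Let $\ell_\phi$ be a linear form vanishing on the triangle $\phi$. Let $Z$ be the space of $2$-cycles of $(\calRJ)_d$ whose component at each $\phi$ lies in $(\ell_\phi^{r+1})/\tJ(\phi)$. Taking jumps across the interior triangles maps $\calS^r_d(\Delta)$ to $Z$, with kernel $\calS^{\br}_d(\Delta)$. This map is onto, since $H_2(\calRJ)_d=0$ and $\tJ(\phi)\subseteq(\ell_\phi^{r+1})$. It remains to compute $\dim Z$.

Let $e,e'$ be edges of $\phi$ meeting at $v$. Consider a monomial of degree $d$ which is divisible by $\ell_\phi^{r+1}$ and lies in neither $\tJ(e)$ nor $\tJ(e')$. As $d>2\rho$, either it lies outside $\fm_v^{\rho+1}$, or it has order at most $s$ along both edges. In the second case its order at $v$ is at most $2s-r-1\leq\rho$, so again it lies outside $\fm_v^{\rho+1}$. Thus an element of $(\ell_\phi^{r+1})/\tJ(\phi)$ is the same as a triple of classes modulo the ideals of the three edges, which agree modulo $\fm_v^{\rho+1}$ at each vertex.

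It follows that an element of $Z$ is a compatible collection of local cycles. There is one at each vertex $v$, taken modulo $\fm_v^{\rho+1}$, and one at each edge $e$, taken modulo $\tJ(e)$.

The link of $v$ is a sphere or a disk, so the local cycles at $v$ are the jumps of splines of degree at most $\rho$ on its star. They form a space of dimension $\sum_{k\leq\rho}[h_v(k)-\binom{k+2}{2}]$.

For $e=vw$, use coordinates $\lambda_v,\lambda_w,x,y$, where $\fm_v=(\lambda_w,x,y)$ and $\fm_w=(\lambda_v,x,y)$. The local cycles at $e$ are graded by the exponents of $\lambda_v$ and $\lambda_w$. The components in which one exponent is at least $d-\rho$ are determined by the cycle at $v$ or at $w$, and no component is determined by both. The other components are free. For each order $\kappa\leq s$ in $x,y$ there are $d-2\rho-1+\kappa$ of them. By \eqref{eq:GS}, each has dimension $\nu_e(\kappa)$ if $\kappa>r$, and is zero otherwise.

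Adding up gives the formula. The last claim follows from Corollary~\ref{cor:degree} and \eqref{eq:chi3}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The factor three halves}
Both three-halves conditions in Theorem~\ref{thm:main} are forced by a complex with three simplices. For $n=2$ it is the Clough--Tocher split.

\begin{proposition}\label{prop:CT}
Let $\Delta\subseteq\R^n$ consist of three $n$-simplices around an interior face $e$ of codimension two. Suppose that $r_{j+1}\geq 2r_j$ for $3\leq j\leq n$, and that $r_{i+1}<\lfloor 3r_i/2\rfloor$ for $i=1$ or $i=2$. Then $\dim\calS^{\br}_d(\Delta)>\chi^{\br}_d(\Delta)$.
\end{proposition}

\begin{proof}
Let $u_1,u_2,u_3$ be the vertices outside $e$. The complex $\calW$ has $H^{n-2}=0$ and $H^{n-1}=\bigl(\bigcap_jW(e\cup u_j)\bigr)/W(e)$. So we need an element of this intersection which is not in $W(e)$.

Put $k=r_{i+1}+1$ and $c=k-r_i$, so that $3c\leq k$. Let $\gamma\subseteq e$ be a face of codimension $i+1$, taken to be empty if $i=n=2$. Let $a\in\N^\gamma$ have the entries $r_{j+1}-r_j$ for $i+1\leq j\leq n$. This sequence is nondecreasing and has sum $d-k$. Define
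\[
F=\gamma^a(u_1u_2u_3)^cu_1^{k-3c}\in R_d .
\]
Since $F$ is divisible by $\gamma^au_j^c$, it lies in $U(\gamma\cup u_j)\subseteq W(e\cup u_j)$ for each $j$.

In the basis $e\cup\{u_1,u_2\}$, the form $F$ contains a monomial whose exponents on $e$ are those of $a$, extended by zero. By the choice of $a$, the exponents of this monomial outside any face of $e$ of codimension $j$ sum to more than $r_j$. Hence $F\notin W(e)$.
\end{proof}

\subsection{Neighborly partitions}
In the plane the smoothness disks may overlap considerably. In higher dimension the smoothness balls may not even touch.

\begin{proposition}\label{prop:neighborly}
Let $n\geq 3$, and suppose that the hypotheses of Theorem~\ref{thm:main} on $\br$ and $d$ hold, except that $d=2r_n$. Then $\dim\calS^{\br}_d(\Delta)>\chi^{\br}_d(\Delta)$ for some generic $\Delta\subseteq\R^n$.
\end{proposition}

\begin{proof}
Let $\calU\subseteq\calW$ have the terms $\sum_{v\in\beta}U(v)$. The part of the filtration in Proposition~\ref{prop:reduction} that follows the vertices is unchanged. Indeed, the inequality $d>2r_n$ is used there only when $\gamma'$ is a vertex and $\gamma$ is not, and then $r_\gamma+r_n<d$ suffices. So $\calW/\calU$ is acyclic.

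Now $U(v)\cap U(w)$ is spanned by $(vw)^{r_n}$, and there are no triple intersections. As in Lemma~\ref{lem:flows}, the only cohomology of $\calW$ below degree $n$ is
\[
H^{n-1}(\calW)=\ker\Bigl(\bigoplus_{vw}\R\,(vw)^{r_n}\to\bigoplus_vU(v)\Bigr).
\]
Take for $\Delta$ a generic perturbation of a Schlegel diagram of the cyclic polytope of dimension $n+1$ with $N$ vertices. It has $\binom N2$ edges, so the kernel is nonzero as soon as $N-1>2\binom{r_n+n}{n}$.
\end{proof}

\subsection{Explicit spaces}
For $(r,s)=(4,6)$, Corollary~\ref{cor:plane} applies from $d=10$, which is optimal, whereas the theorem of \cite{IS} requires $d\geq 14$. It gives
\[
\dim\calS^{(4,6)}_{10}(\Delta)=66+15f_1^\circ-38f_0^\circ .
\]

For $n=3$ and $\br=(1,1,1)$, take $q=q'=1$ in Theorem~\ref{thm:main}(b). We obtain
\[
\dim\calS^1_d(\Delta)=\binom{d+3}{3}f_3^\circ-(d+1)^2f_2^\circ+(3d+1)f_1^\circ-4f_0^\circ\qquad(d\geq 8),
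\]
which is the formula of \cite{ASW}. For $\br=(5,7,10)$, take $q=3$ and $q'=4$. The theorem applies from degree $28$, where $8r+1=41$, and \eqref{eq:chi3} gives
\[
\dim\calS^{(5,7,10)}_{28}(\Delta)=4495f_3^\circ-2423f_2^\circ+992f_1^\circ-286f_0^\circ .
\]
For values of $r$ with no suitable prime power nearby, case (c) with $\rho=3r+1$ always gives $d\geq 6r+3$.

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that on generic partitions the dimension of a superspline space is combinatorial well below the finite element range, and that the optimal factor in the first two codimensions is $3/2$. The following questions remain.
\begin{itemize}[leftmargin=0.6cm]
\item For $r_2<2r_1$ our condition $r_4\geq(10/3+o(1))r_2$ is stronger than the bound $r_4\geq(3-o(1))r_2$ implied by the other inequalities. To close the gap one would need Theorem~\ref{thm:overlap} without the assumption $s\geq 2r$. This would give trivariate formulas from degree $9r/2+O(1)$.
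\item The prime powers in Theorems~\ref{thm:free} and~\ref{thm:frobenius} come from the method. We expect Corollary~\ref{cor:plane} to hold for all $d>3s/2$.
\item The constants $h_v(k)$ in Theorem~\ref{thm:classical} are dimensions of homogeneous spline spaces of low degree, and we have not computed them. See \cite{DV1,DV2} for bounds.
\item Vertex splitting gives no control of supports or of constants. We do not know whether the spaces of Corollary~\ref{cor:degree} have local bases or full approximation power.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ASS} P. Alfeld, L. L. Schumaker and M. Sirvent, \emph{On dimension and existence of local bases for multivariate spline spaces}, J. Approx. Theory 70 (1992), 243--264.
\bibitem{ASW} P. Alfeld, L. L. Schumaker and W. Whiteley, \emph{The generic dimension of the space of $C^1$ splines of degree $d\geq 8$ on tetrahedral decompositions}, SIAM J. Numer. Anal. 30 (1993), 889--920.
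\bibitem{B} L. J. Billera, \emph{Homology of smooth splines: generic triangulations and a conjecture of Strang}, Trans. Amer. Math. Soc. 310 (1988), 325--340.
\bibitem{DV1} M. DiPasquale and N. Villamizar, \emph{A lower bound for splines on tetrahedral vertex stars}, arXiv:2005.13043.
\bibitem{DV2} M. DiPasquale and N. Villamizar, \emph{A lower bound for the dimension of tetrahedral splines in large degree}, arXiv:2007.12274.
\bibitem{GS} A. V. Geramita and H. Schenck, \emph{Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra 204 (1998), 116--128.
\bibitem{Hong} D. Hong, \emph{Spaces of bivariate spline functions over triangulation}, Approx. Theory Appl. 7 (1991), 56--75.
\bibitem{HLW} J. Hu, T. Lin and Q. Wu, \emph{A construction of $C^r$ conforming finite element spaces in any dimension}, Found. Comput. Math. 24 (2024), 1941--1977.
\bibitem{HLWY} J. Hu, T. Lin, Q. Wu and B. Yuan, \emph{The sharpness condition for constructing a finite element from a superspline}, Math. Comp. (2026).
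\bibitem{IS} A. Kh. Ibrahim and L. L. Schumaker, \emph{Super spline spaces of smoothness $r$ and degree $d\geq 3r+2$}, Constr. Approx. 7 (1991), 401--423.
\bibitem{Lai} M.-J. Lai, \emph{On construction of bivariate and trivariate vertex splines on arbitrary mixed grid partitions}, Ph.D. thesis, Texas A\&M University, 1989.
\bibitem{LS} M.-J. Lai and L. L. Schumaker, \emph{Spline functions on triangulations}, Cambridge University Press, 2007.
\bibitem{LSW} T. Lin, H. Speleers and Q. Wu, \emph{A construction of $C^r$ conforming finite elements on the Alfeld split in any dimension}, arXiv:2604.03077.
\bibitem{SS} H. Schenck and M. Stillman, \emph{Local cohomology of bivariate splines}, J. Pure Appl. Algebra 117--118 (1997), 535--548.
\bibitem{TV} D. Toshniwal and N. Villamizar, \emph{Algebraic methods for supersmooth spline spaces}, arXiv:2107.06842.
\bibitem{W} W. Whiteley, \emph{Vertex splitting in isostatic frameworks}, Structural Topology 16 (1990), 23--30.
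\bibitem{WD1} X. Wu and J. Deng, \emph{Universal dimension formula for planar $C^r$ splines at degree $3r+1$}, arXiv:2611.08178.
\bibitem{WD2} X. Wu and J. Deng, \emph{The dimension landscape of bivariate $C^2$ splines}, arXiv:2610.27814.
\bibitem{Z} A. \v{Z}en\'{\i}\v{s}ek, \emph{Polynomial approximation on tetrahedrons in the finite element method}, J. Approx. Theory 7 (1973), 334--351.
\end{thebibliography}
\end{document}
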